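\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{coro}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\NS}{\operatorname{NS}_{\mathbb{Q}}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Sing}{\operatorname{Sing}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\dv}{\operatorname{div}}

\begin{document}

\title[Totally invariant divisors via logarithmic forms]
{Totally invariant divisors of int-amplified endomorphisms via logarithmic forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
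Let $f$ be an int-amplified endomorphism of a $\QQ$-factorial klt complex projective variety $X$. Zhong showed that $f$ has at most $\dim X+\rho(X)$ totally invariant prime divisors, and described $X$ when their number is within two of this bound. We give a short proof of the whole theorem, with no minimal model program, no adjunction and no induction on the dimension.

The main point is that certain logarithmic $1$-forms which are linearly independent over $\CC$ remain so over the function field. The proof also shows that $f$ need not be replaced by an iterate, and it constructs the torus action in the extremal case.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The ground field is $\CC$. The purpose of this article is to give a simpler proof of \cite[Theorem 1.1]{Zho21}, which extends Zhang's theorem \cite[Theorem 1.3]{Zha14} on polarized endomorphisms. Our method is to turn numerical relations among invariant divisors into rational functions, and to show that the differentials of these functions are independent.

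Let $X$ be a normal projective variety. A surjective morphism $f\colon X\to X$ is \textit{int-amplified} if there is an ample Cartier divisor $A$ for which $f^*A-A$ is ample. A prime divisor $V$ is \textit{totally invariant} if $f^{-1}(V)=V$ as sets. Following \cite{Zho21}, we write $\textup{TI}_f(X)$ for the set of these divisors.

Here is the theorem. In \cite{Zho21}, the assertions on descent and diagonalizability are made for some iterate $f^t$. We obtain them with $t=1$.

\begin{thm}[cf.~{\cite[Theorem 1.1]{Zho21}}]\label{main}
Let $f$ be an int-amplified endomorphism of a $\QQ$-factorial klt projective variety $X$ of dimension $n\ge1$ and Picard number $\rho$. Write $\textup{TI}_f(X)=\{V_1,\dots,V_c\}$ and $D=\sum V_j$.
\begin{enumerate}
\item[\textup{(1)}] We have $c\le n+\rho$, and $(X,D)$ is log canonical. If $c\ge1$, then $X$ is uniruled.
\item[\textup{(2)}] If $c\ge n+\rho-2$, then $f^*|_{\NS(X)}$ is diagonalizable over $\QQ$, and one of the following holds.
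\begin{enumerate}
\item[\textup{(a)}] $X$ is rationally connected, and simply connected in the complex topology.
\item[\textup{(b)}] There is a fibration $X\to E$ over an elliptic curve, all of whose fibres are normal, irreducible, rationally connected and of dimension $n-1$. Moreover, $f$ descends to an int-amplified endomorphism of $E$.
\end{enumerate}
\item[\textup{(3)}] If $c\ge n+\rho-1$, then \textup{(a)} holds and $f^*|_{\Pic(X)}$ is diagonalizable over $\QQ$.
\item[\textup{(4)}] If $c\ge n+\rho$, then $c=n+\rho$ and $K_X+D\sim0$, and $f$ is \'etale away from $D\cup f^{-1}(\Sing X)$.
\end{enumerate}
\end{thm}

The next statement is deduced in \cite{Zho21} from the characterization of toric pairs in \cite{BMSZ18}. Here it is a by-product of the proof.

\begin{coro}[cf.~{\cite[Corollary 1.2]{Zho21}}]\label{cor}
If $c=n+\rho$, then $(X,D)$ is a toric pair.
\end{coro}

The proof in \cite{Zho21} runs the equivariant minimal model program of \cite{Men20} and argues by induction on the base of a Fano contraction. We use a single count instead. Let $Y$ be the base of the maximal rationally connected fibration of $X$. Every $V_j$ dominates $Y$ (Lemma \ref{horizontal}). Modulo divisors which do not dominate $Y$, there are at most $n-\dim Y$ independent numerical relations among the $V_j$ (Proposition \ref{key} and Lemma \ref{count}). This gives $c\le n+\rho$, and
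\[
c\le n+\rho-\dim Y-1\qquad\text{if }\dim Y\ge1.
\]
Parts (2)--(4) come from the cases where the count is nearly sharp.

The use of logarithmic forms to count invariant hypersurfaces goes back to Darboux and Jouanolou \cite{Jou78}. The closest precedent for Proposition \ref{key} is Cantat's proof that a map with many totally invariant hypersurfaces preserves a nonconstant function \cite{Can10}; see \cite{BMT} for an algebraic approach. The sheaf $\Omega^1_X(\log D)$ is used in \cite{HN11,MZ19,MZg} in the opposite direction: there $f$ is assumed to be unramified in codimension one off $D$, and the number of components of $D$ is bounded from below. For smooth $X$, Chang and Luo \cite{CL26} bound totally invariant cycles of every codimension by a vanishing theorem, but for divisors their bound is in general weaker than $n+\rho$.

Section \ref{sec2} states the general results that we quote and proves a few lemmas. Section \ref{sec3} contains the proofs of Theorem \ref{main} and Corollary \ref{cor}.

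\section{Preliminaries}\label{sec2}

\subsection{Notation and terminology}

Throughout, $X$ and $f$ are as in Theorem \ref{main}. Divisors have integer coefficients unless we say otherwise. Linear and numerical equivalence are written $\sim$ and $\equiv$, and $\NS(X)$ is the space of $\QQ$-divisors modulo $\equiv$. For singularities of pairs we follow \cite{KM98}, where negative coefficients are allowed. We need four standard facts.

\begin{enumerate}
\item[(F1)] Let $p\colon X'\to X$ be a finite surjective morphism of normal varieties, and let $B$, $B'$ be $\QQ$-divisors with $K_{X'}+B'=p^*(K_X+B)$. Then $(X,B)$ is klt if and only if $(X',B')$ is klt \cite[Proposition 5.20]{KM98}.
\item[(F2)] A numerically trivial line bundle on a projective variety has an algebraically trivial positive power. If $n\ge2$, $A$ is ample, and $w\in\NS(X)$ satisfies $A^{n-1}\cdot w=A^{n-2}\cdot w^2=0$, then $w=0$ \cite[Theorem 9.6.3]{Kle05}.
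\item[(F3)] Let $Y$ be a projective variety. A nontrivial discrete valuation of $\CC(Y)/\CC$ whose residue field has transcendence degree $\dim Y-1$ is a multiple of $\ord_\Gamma$, for a prime divisor $\Gamma$ on some smooth projective model of $Y$ \cite[Lemma 2.45]{KM98}.
\item[(F4)] The klt variety $X$ has rational singularities \cite[Theorem 5.22]{KM98}, so every rational map from $X$ to an abelian variety is a morphism \cite[Lemma 8.1]{Kaw85}.
\end{enumerate}

\subsection{Int-amplified endomorphisms}

The morphism $f$ is finite, since it pulls an ample divisor back to an ample divisor. Apart from this, the int-amplified hypothesis enters only through the next lemma. It also follows from Meng's eigenvalue criterion \cite[Theorem 1.1]{Men20}.

\begin{lem}\label{expand}
Let $Z$ be an effective divisor on $X$. If $f^*Z\equiv Z$ or $f^*Z\le Z$, then $Z=0$.
\end{lem}

\begin{proof}
Choose an ample $A$ and a rational number $\lambda>1$ such that $f^*A-\lambda A$ and $A-Z$ are ample. By induction, $(f^k)^*A-\lambda^kA$ is ample for $k\ge1$. If $f^*Z\equiv Z$, then
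\[
(f^k)^*(\lambda^{-k}A-Z)\equiv\lambda^{-k}\big((f^k)^*A-\lambda^kA\big)+(A-Z)
\]
is ample, so $\lambda^{-k}A-Z$ is nef. In the limit $-Z$ is nef, and hence $Z=0$.

If $f^*Z\le Z$, the effective divisors $(f^k)^*Z$ decrease, so they stabilize. By the first case $(f^k)^*Z=0$ for large $k$, and thus $Z=0$.
\end{proof}

In particular, a totally invariant prime divisor $V$ satisfies $f^*V=aV$ with $a\ge2$. It has coefficient $a-1$ in the ramification divisor $R_f$, so $\textup{TI}_f(X)$ is finite. We write
\begin{equation}\label{ram}
f^*V_j=a_jV_j,\qquad R_f=f^*D-D+\Delta,\qquad\text{where }a_j\ge2\text{ and }\Delta\ge0.
\end{equation}

The following is a case of \cite[Proposition 2.1]{Zha14}; see also \cite{BH14}. We include a proof.

\begin{lem}\label{lc}
The pair $(X,D)$ is log canonical.
\end{lem}

\begin{proof}
Put $D_k=(1-2^{-k})D$ and $B_k=(f^k)^*D_k-R_{f^k}$, so that $K_X+B_k=(f^k)^*(K_X+D_k)$. The coefficient of $V_j$ in $B_k$ is $1-(a_j/2)^k\le0$. Hence $B_k\le0$, and $(X,B_k)$ is klt. By (F1), $(X,D_k)$ is klt. Now let $k\to\infty$.
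\end{proof}

Diagonalizability will come from the Hodge index theorem.

\begin{lem}\label{diag}
Suppose that a subspace $W\subseteq\NS(X)$ of codimension at most one is spanned by eigenvectors of $f^*$. Then $f^*|_{\NS(X)}$ is diagonalizable over $\QQ$.
\end{lem}

\begin{proof}
We may assume that $n\ge2$ and that $W$ is the kernel of a nonzero linear form $\ell$. The operator $f^*$ is invertible and all its eigenvalues are rational. So it suffices to show that its unipotent part $\theta$ is the identity. Since $\theta$ is trivial on $W$ and on $\NS(X)/W$, we have $\theta(x)=x+\ell(x)w$ for some $w\in W$.

The polynomial $I(x)=(x^n)$ satisfies $I\circ f^*=(\deg f)I$. The Jordan decomposition is compatible with the action on polynomials of degree $n$, and the unipotent part of an operator fixes its eigenvectors. Therefore $I\circ\theta=I$. Take an ample class $A$ with $\ell(A)\neq0$. Then
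\[
(A+k\ell(A)w)^n=I(\theta^kA)=A^n\qquad\text{for all }k\in\mathbb{Z}.
\]
The coefficients of $k$ and $k^2$ give $A^{n-1}\cdot w=A^{n-2}\cdot w^2=0$. By (F2), $w=0$.
\end{proof}

\subsection{Rational connectedness of varieties}\label{mrc}

A smooth projective rationally connected variety is simply connected and has $H^1(\OO)=0$ \cite[Corollary 4.18]{Deb01}. We use the maximal rationally connected fibration of Campana and Koll\'ar--Miyaoka--Mori in the following form.

\begin{thm}[{\cite[IV.5]{Kol96}, \cite[Corollary 1.4]{GHS03}, \cite[Corollary 0.3]{BDPP13}}]\label{mrcthm}
There are a projective resolution $\mu\colon\widetilde X\to X$ and a surjective morphism $\pi\colon\widetilde X\to Y$ with connected fibres, such that the general fibre is rationally connected and $Y$ is smooth, projective and not uniruled. If $\dim Y\ge1$, every smooth projective model of $Y$ has pseudo-effective canonical divisor.
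\end{thm}

We fix the notation
\[
d=\dim Y,\qquad\LL=\CC(Y)\subseteq\KK=\CC(X).
\]
No rational curve passes through a very general point of $Y$. Hence the dominant rational map $\pi\circ\mu^{-1}\circ f\circ\mu$ contracts the general fibre of $\pi$, and $f$ descends to a dominant rational map $g\colon Y\dashrightarrow Y$ (cf.~\cite[IV.5.5]{Kol96}). In other words, $f^*\LL\subseteq\LL$.

Let $F$ be the generic fibre of $\pi$. It is a smooth, projective, geometrically integral variety over $\LL$ with function field $\KK$. In particular, $\LL$ is algebraically closed in $\KK$. By semicontinuity, $H^1(F,\OO_F)=0$.

A prime divisor $\Gamma$ on $X$ is \textit{horizontal} if $\ord_\Gamma$ vanishes on $\LL^\times$, that is, if its strict transform dominates $Y$. Otherwise it is \textit{vertical}. A $\QQ$-divisor is vertical if all its components are. Since $f^*\LL\subseteq\LL$, the pullback by $f$ of a vertical divisor is vertical.

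\begin{lem}\label{numtriv}
Let $B\equiv0$ be a $\QQ$-divisor on $X$. Then $mB-\dv(u)$ is vertical for some integer $m\ge1$ and some $u\in\KK^\times$.
\end{lem}

\begin{proof}
By (F2), some $m\mu^*B$ is an algebraically trivial Cartier divisor. Its restriction to $F$ is principal, because $H^1(F,\OO_F)=0$. So for some $u$, no component of $m\mu^*B-\dv_{\widetilde X}(u)$ dominates $Y$. Push this divisor forward to $X$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec3}

We keep the notation of Subsection \ref{mrc}. We first carry out the count and prove (1). We then treat the cases $\dim Y=0$ and $\dim Y\ge1$ in turn.

\subsection{The Proof of Theorem \ref{main} (1)}

It is classical that an endomorphism of a variety with pseudo-effective canonical divisor has no ramification divisor. Our first lemma adapts the usual argument to the rational map $g$.

\begin{lem}\label{horizontal}
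Every $V_j$ is horizontal.
\end{lem}

\begin{proof}
Suppose that $V_j$ is vertical, and put $a=a_j$. Then $\ord_{V_j}$ restricts to a nontrivial discrete valuation of $\LL$. Its residue field has transcendence degree at least $(n-1)-(n-d)$, hence exactly $d-1$. By (F3), after changing the model $Y$, this valuation is a multiple of $\ord_\Gamma$ for a prime divisor $\Gamma\subseteq Y$. From $f^*V_j=aV_j$ we get
\[
\ord_\Gamma(g^*h)=a\ord_\Gamma(h)\qquad(h\in\LL^\times).
\]
Choose a birational morphism $p\colon Y'\to Y$, with $Y'$ smooth and projective, such that $q=g\circ p$ is a morphism. Let $\Gamma'$ be the strict transform of $\Gamma$ under $p$. The formula above says that $q$ maps $\Gamma'$ onto $\Gamma$ with ramification index $a$. Thus
\[
q^*\Gamma\ge a\Gamma',\qquad K_{Y'}-q^*K_Y\ge(a-1)\Gamma'.
\]
For every $b\ge1$ it follows that
\[
K_{Y'}-(ab-1)\Gamma'\ \ge\ q^*\big(K_Y-(b-1)\Gamma\big).
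\]
Applying $p_*$, we see that if $K_Y-(b-1)\Gamma$ is pseudo-effective, then so is $K_Y-(ab-1)\Gamma$. By Theorem \ref{mrcthm} we can start with $b=1$. Hence $K_Y-(a^k-1)\Gamma$ is pseudo-effective for all $k$. But $a\ge2$, so its degree with respect to an ample divisor is negative for large $k$, a contradiction.
\end{proof}

Now consider the group
\[
G=\{u\in\KK^\times\mid\text{every horizontal component of }\dv(u)\text{ is some }V_j\}\big/\LL^\times.
\]
Taking divisors on $F$ embeds $G$ in the free abelian group on finitely many prime divisors of $F$, namely those induced by the $V_j$ and by the $\mu$-exceptional divisors. So $G$ is free of finite rank $s$. Let $u_1,\dots,u_s\in\KK^\times$ represent a basis. The next proposition is the key step.

\begin{pro}\label{key}
The $\CC$-span $\Lambda$ of $du_1/u_1,\dots,du_s/u_s$ in $\Omega^1_{\KK/\LL}$ satisfies $f^*\Lambda=\Lambda$, and these $s$ forms are linearly independent over $\KK$. In particular, $s\le n-d$.
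\end{pro}

\begin{proof}
The residue of $du/u$ along a prime divisor of $F$ is the order of $u$ along it. The divisors of the $u_i$ on $F$ are linearly independent, so $u\mapsto du/u$ identifies $G\otimes\CC$ with $\Lambda$.

Since $f^*$ preserves $\LL$, the vertical divisors and the divisors supported on $D$, it acts compatibly on $G$ and on $\Omega^1_{\KK/\LL}$. It is injective on $G$. Indeed, $\LL$ is algebraic over $f^*\LL$, so $f^*u\in\LL$ implies that $u$ is algebraic over $\LL$, and then $u\in\LL$. Hence $f^*$ acts invertibly on $\Lambda$.

Choose a basis $\omega_1,\dots,\omega_s$ of $\Lambda$ such that each subspace $\CC\omega_1+\dots+\CC\omega_k$ is $f^*$-stable. Suppose that this basis is dependent over $\KK$. Then for some $k$ the forms $\omega_1,\dots,\omega_k$ are independent over $\KK$, while
\begin{equation}\label{relation}
\omega_{k+1}=h_1\omega_1+\dots+h_k\omega_k\qquad\text{with }h_i\in\KK.
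\end{equation}
Write, with complex coefficients,
\[
f^*\omega_i=\sum_{l\le k}b_{il}\,\omega_l\quad(i\le k),\qquad
f^*\omega_{k+1}=b\,\omega_{k+1}+\sum_{l\le k}\beta_l\,\omega_l.
\]
Pulling back \eqref{relation} and comparing the coefficients of $\omega_l$, we obtain
\[
\sum_{i\le k}b_{il}\,f^*h_i=b\,h_l+\beta_l\qquad(l\le k).
\]
The matrix $(b_{il})$ is invertible, so each $f^*h_i$ is a $\CC$-linear combination of $1,h_1,\dots,h_k$.

Let $Z$ be the smallest effective divisor on $X$ which bounds the poles of all the $h_i$. As $f$ is finite, $f^*Z$ is the smallest effective divisor which bounds the poles of all the $f^*h_i$. Therefore $f^*Z\le Z$, and $Z=0$ by Lemma \ref{expand}. So the $h_i$ are constants, and \eqref{relation} contradicts the independence of the $\omega_i$ over $\CC$.

The last assertion holds because $\dim_\KK\Omega^1_{\KK/\LL}=n-d$.
\end{proof}

Let $W\subseteq\NS(X)$ be the span of the $V_j$, let $P\subseteq\NS(X)$ be the span of the vertical divisors, and put $r=\dim\,(W+P)/P$.

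\begin{lem}\label{count}
We have
\begin{equation}\label{ineq}
c\ \le\ s+r\ \le\ (n-d)+(\rho-\dim P).
\end{equation}
\end{lem}

\begin{proof}
By Lemma \ref{horizontal}, the rule $u\mapsto(\ord_{V_j}u)_j$ defines a linear map $G\otimes\QQ\to\QQ^c$. Suppose that the class of $\sum m_jV_j$ lies in $P$, where $m_j\in\QQ$. Then $\sum m_jV_j+B\equiv0$ for a vertical $\QQ$-divisor $B$, and Lemma \ref{numtriv} shows that $(m_j)_j$ lies in the image of this map. Such vectors form a space of dimension $c-r$, so $c-r\le s$. The second inequality follows from Proposition \ref{key} and the definition of $r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} \textup{(1)}]
The bound $c\le n+\rho$ follows from \eqref{ineq}, and $(X,D)$ is log canonical by Lemma \ref{lc}. If $c\ge1$, then $X$ has a horizontal prime divisor by Lemma \ref{horizontal}. Hence $d<n$, and $X$ is uniruled.
\end{proof}

\subsection{The Case \texorpdfstring{$\dim Y=0$}{dim Y = 0}}

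Here $\LL=\CC$ and there are no vertical prime divisors. Thus $P=0$, $r=\dim W$, and the $u_i$ are units on $U=X\setminus D$. We first examine the largest possible value of $s$. The passage from a trivial logarithmic tangent sheaf to a group action in the proof below is well known (cf.~\cite{Win04}).

\begin{pro}\label{toric}
Suppose that $s=n$. Then $K_X+D\sim0$ and $\Delta=0$. Moreover, $(X,D)$ is a toric pair and $W=\NS(X)$.
\end{pro}

\begin{proof}
Let $X^\circ=X\setminus(\Sing X\cup\Sing D)$; its complement has codimension at least two. The forms $du_i/u_i$ are sections of the vector bundle $\Omega^1_{X^\circ}(\log D)$. By Proposition \ref{key}, their wedge product $\omega$ is nonzero, and $f^*\omega$ is a nonzero constant multiple of $\omega$. So the divisor $Z=\dv(\omega)+D$ is effective, and $\dv(\omega)=f^*\dv(\omega)+R_f$. By \eqref{ram}, this reads
\[
Z=f^*Z+\Delta.
\]
Lemma \ref{expand} gives $Z=0$. Hence $K_X+D\sim0$ and $\Delta=0$.

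Since $Z=0$, the $du_i/u_i$ form a frame of $\Omega^1_{X^\circ}(\log D)$. The dual frame consists of $n$ independent vector fields tangent to $D$. As $X$ is normal, they extend to derivations of $\OO_X$ which preserve the ideal of each $V_j$. Let $T$ be the identity component of the group of automorphisms of $X$ preserving each $V_j$. It is an algebraic group whose Lie algebra consists of all such derivations, so $\dim T\ge n$.

For $\gamma\in T$, the functions $\gamma^*u_i$ and $u_i$ have the same divisor, so $\gamma^*u_i=\chi_i(\gamma)u_i$ for a character $\chi_i$ of $T$. The kernel of
\[
\chi=(\chi_1,\dots,\chi_n)\colon T\to(\CC^\times)^n
\]
acts faithfully on $\KK$ and fixes $\CC(u_1,\dots,u_n)$. Since $\omega\ne0$, the field $\KK$ is finite over this subfield, so $\ker\chi$ is finite. Thus $\chi$ is an isogeny and $T$ is a torus of dimension $n$.

The stabilizer of any point of $U$ lies in $\ker\chi$. So every orbit in $U$ is open, and $U$ is a single orbit. As $T$ is commutative and acts faithfully, $U\cong T$. Hence $(X,D)$ is a toric pair. The divisor class group of $U$ is trivial, so the $V_j$ generate that of $X$, and $W=\NS(X)$.
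\end{proof}

\begin{proof}[Proof of Theorem \ref{main} \textup{(2)--(4)} and Corollary \ref{cor} when $d=0$]
The variety $\widetilde X$ is rationally connected and hence simply connected. The same holds for $X$, since $\pi_1(\widetilde X)\to\pi_1(X)$ is surjective by the normality of $X$. Further, $\Pic(X)\subseteq\Pic(\widetilde X)\subseteq H^2(\widetilde X,\mathbb{Z})$ is a lattice, and $\Pic(X)\otimes\QQ=\NS(X)$ by Lemma \ref{numtriv}.

Suppose that $c\ge n+\rho-2$. If $s\le n-1$, then $\dim W\ge c-s\ge\rho-1$ by \eqref{ineq}. If $s=n$, then $W=\NS(X)$ by Proposition \ref{toric}. In either case $f^*$ is diagonalizable over $\QQ$ by Lemma \ref{diag}. This proves (2) and (3).

If $c\ge n+\rho$, then \eqref{ineq} forces $c=n+\rho$ and $s=n$. By Proposition \ref{toric}, the pair $(X,D)$ is toric, $K_X+D\sim0$, and $R_f$ is supported on $D$. The Zariski--Nagata purity theorem then shows that $f$ is \'etale away from $D\cup f^{-1}(\Sing X)$.
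\end{proof}

\subsection{The Case \texorpdfstring{$\dim Y\ge1$}{dim Y > 0}}

The divisor of zeros of a nonconstant element of $\LL$ is vertical and not numerically trivial, so $\dim P\ge1$. By \eqref{ineq},
\[
c\le n+\rho-d-1\le n+\rho-2.
\]
Hence the hypotheses of (3), (4) and Corollary \ref{cor} never hold in this case, and only (2) remains.

\begin{proof}[Proof of Theorem \ref{main} \textup{(2)} when $d\ge1$]
Suppose that $c\ge n+\rho-2$. Then \eqref{ineq} gives $d=\dim P=1$ and $r=\rho-1$, so $W+P=\NS(X)$.

\textbf{Step 1: the base and the action on $\NS(X)$.} The curve $Y$ has positive genus, so it embeds in its Jacobian. By (F4), $\varphi=\pi\circ\mu^{-1}\colon X\to Y$ is a morphism. The map $g$ is a morphism as well, and $\varphi\circ f=g\circ\varphi$. Write $X_y$ for the scheme-theoretic fibre over $y$. Its class spans $P$, and $f^*X_y\equiv(\deg g)X_y$. Thus $\NS(X)$ is spanned by the eigenvectors $V_1,\dots,V_c,X_y$, and $f^*$ is diagonalizable over $\QQ$.

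Lemma \ref{expand} gives $\deg g\ge2$, so $g$ is int-amplified. By the Hurwitz formula, $E:=Y$ is an elliptic curve and $g$ is \'etale.

\textbf{Step 2: every fibre is irreducible and rationally connected.} The fibres of $\varphi$ have pure dimension $n-1$. As sets they are the images of the fibres of $\pi$, so they are connected. All but finitely many of them are normal (by Bertini's theorem), irreducible and rationally connected.

Fix $y\in E$. The set $g^{-k}(y)$ has $(\deg g)^k$ elements, so for large $k$ it contains a point $y'$ whose fibre has these three properties. The set $f^{-k}(X_y)$ is a disjoint union of finitely many fibres, one of which is $X_{y'}$. The map $f^k$ is open and closed, being a finite surjection between normal varieties. Hence $f^k(X_{y'})$ is open and closed in $X_y$, and so equals $X_y$. Thus $X_y$ is irreducible and rationally connected.

\textbf{Step 3: every fibre is normal} (cf.~\cite[proof of Lemma 4.7]{NZ10}). Let $x\in X_y$, and choose $x'\in X_{y'}$ with $f^k(x')=x$. Through $f^k$, the completed local rings of $X$ at $x$ and $x'$ form a finite extension $S\subseteq S'$ of normal domains. The trace, divided by the degree, is an $S$-linear retraction $S'\to S$.

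Let $z$ be a local parameter of $E$ at $y$. Since $g^k$ is \'etale, $z$ generates both the ideal of $X_y$ in $S$ and the ideal of $X_{y'}$ in $S'$. Reducing modulo $z$, we see that $S/zS$ is a subring of the normal domain $S'/zS'$, with an $(S/zS)$-linear retraction $\tau$ onto it. If a fraction $\alpha/\beta$ of elements of $S/zS$ is integral over $S/zS$, then $\alpha=\beta\eta$ for some $\eta\in S'/zS'$, and hence $\alpha=\beta\tau(\eta)$. So $S/zS$ is a normal domain, and $X_y$ is normal at $x$.

This proves (b), and completes the proofs of Theorem \ref{main} and Corollary \ref{cor}.
\end{proof}

\begin{remark}
We close by comparing the ingredients with those of \cite{Zho21}. First, the inequality \eqref{ineq} replaces the equivariant minimal model program, the density of periodic points and the separate bound for polarized endomorphisms. Second, the identity $Z=f^*Z+\Delta$ for the single form $\omega$ replaces the two chains of adjunctions, together with inversion of adjunction and the surface case from \cite{Zha14}. Finally, Lemma \ref{diag} replaces the diagonalizability theorem of \cite{Men20}. None of the results on which our proof depends concerns endomorphisms; the deepest are those collected in Theorem \ref{mrcthm}.
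\end{remark}

\end{document}
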